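\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Dee}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rings of functions and I-favorable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kucharski and Plewik that the compact I-favorable spaces are exactly the limits of $\sigma$-complete inverse systems of metrizable compacta with skeletal bonding maps. The system is indexed by the countable rings of continuous functions which are closed under a winning strategy. The same argument identifies the completely regular I-favorable spaces with the dense subspaces of such limits.
\end{abstract}

\maketitle

\section{Introduction}

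This note is about the representation of I-favorable spaces by inverse systems. All spaces are non-empty, and compact or completely regular spaces are Hausdorff. A continuous surjection is \textit{skeletal} \cite{mr} if no non-empty open set has a nowhere dense image. An inverse system $\{X_\sigma,\pi^\sigma_\varrho,\Sigma\}$ is \textit{$\sigma$-complete} if countable chains in $\Sigma$ have suprema and, for all $\sigma_0\leq\sigma_1\leq\ldots$ with supremum $\sigma$, the maps $\pi^\sigma_{\sigma_n}$ induce a homeomorphism of $X_\sigma$ onto $\varprojlim X_{\sigma_n}$. The game which defines I-favorable spaces is recalled in Section 3.

We need three textbook facts. The bounded continuous real functions on a completely regular space embed it in a product of lines \cite[2.3.20]{eng}. The preimages of open sets under the projections form a base of an inverse limit \cite[2.5.5]{eng}. In an inverse system of compact spaces with surjective bonding maps, the projections are surjective \cite[3.2.15]{eng}.

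Our aim is Corollary \ref{main}, which is due to A. Kucharski and Sz. Plewik \cite[Theorems 11--13]{kp}. Only the proof is new. It lets a continuous function $f$ serve both as a coordinate on $X$ and as a move in the game, namely the set where $f$ is positive. A winning strategy then becomes an operation on functions, and we take the countable rings closed under this operation. A Euclidean ball is given by one polynomial inequality, so such a ring already contains all the replies that Player II needs (Lemma \ref{ball}). Theorem \ref{direct} follows in a few lines, for compact and for completely regular spaces at once. Theorem \ref{converse} is the converse.

The result of \cite{kp} is a counterpart of E. V. Shchepin's theory of openly generated compacta \cite{s81}; for its Boolean predecessors see \cite{hs} and \cite{bjz}. The original proof forms quotients of $X$ by families of cozero sets. It has to establish separation axioms and metrizability for these quotients, and it passes through skeletal families. The shortest earlier construction known to us, and the closest to ours, is that of V. Valov \cite[Proposition 2.5]{val}; compare \cite[Theorem 4.1]{kpv}. It avoids quotients by embedding $X$ in a cube. However, coordinates and moves remain different objects there. They are linked by a special base, by an auxiliary family of open sets for each finite set of coordinates, and by a condition recording on which coordinates each move depends. The rings make all three devices unnecessary.

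Several ingredients are borrowed. Confining Player II to a family closed under the strategy, as in Lemma \ref{game}, is the idea of P. Daniels, K. Kunen and H. Zhou \cite[Theorem 1.6]{dkz}; see also \cite[Lemma 9]{kp}. Diagonal maps of countable sets of functions are a standard tool, used for instance by I. Bandlow \cite{ban} and D. Milovich \cite{mil}. The strategy in Theorem \ref{converse} is that of \cite[Theorem 13]{kp}, with innings scheduled as in \cite[Theorem 4]{kp2}. Our verification of it needs neither nested $\pi$-bases nor the fact that limit projections are skeletal.

\section{Diagonal maps}

Let $X$ be a completely regular space and let $C$ be the ring of bounded continuous real functions on $X$. For a non-empty set $P\subseteq C$ put
$$q_P:X\to\RR^P,\qquad q_P(x)=(f(x))_{f\in P},\qquad X_P=\cl q_P[X].$$
The space $X_P$ is compact, since the functions are bounded, and it is metrizable if $P$ is countable. For $P\subseteq R$, the restriction $y\mapsto y|P$ sends $q_R(x)$ to $q_P(x)$. By compactness it maps $X_R$ onto $X_P$; we denote this surjection by $\pi^R_P$. The map $q_C$ embeds $X$ densely in $X_C$, and it is onto $X_C$ if $X$ is compact.

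\begin{lemma}\label{limit}
If a family $\Dee$ of non-empty subsets of $C$ is directed by inclusion and has union $E$, then $y\mapsto(y|P)_{P\in\Dee}$ is a homeomorphism of $X_E$ onto $\varprojlim\{X_P,\pi^R_P,\Dee\}$.
\end{lemma}

\begin{proof}
The map is continuous and injective, and $X_E$ is compact, so it suffices to show that the map is onto. The terms of a thread are the restrictions of a single point $y\in\RR^E$. A basic neighbourhood of $y$ involves finitely many coordinates, all lying in some $P\in\Dee$. It meets $q_E[X]$ because $y|P\in\cl q_P[X]$. Hence $y\in X_E$.
\end{proof}

For $f\in C$ write $[f]=\{x\in X:f(x)>0\}$.

\begin{lemma}\label{ball}
Let $P$ be a subring of $C$ containing the rational constants. For every non-empty open $W\subseteq X_P$ there is $g\in P$ with $\emptyset\neq[g]\subseteq q_P^{-1}(W)$.
\end{lemma}

\begin{proof}
Take $x\in X$ with $q_P(x)\in W$. By the definition of the product topology, there are $f_1,\ldots,f_k\in P$ and an open ball $O\subseteq\RR^k$, with rational centre $(r_1,\ldots,r_k)$ and rational radius $r$, such that
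$$x\in\{z\in X:(f_1(z),\ldots,f_k(z))\in O\}\subseteq q_P^{-1}(W).$$
The set in the middle is $[g]$ for $g=r^2-\sum_{i=1}^k(f_i-r_i)^2\in P$.
\end{proof}

\section{Rings closed under a winning strategy}

In inning $n\in\omega$ of the open-open game on $X$ \cite{dkz}, Player I names a non-empty open set $A_n$ and Player II replies with a non-empty open set $B_n\subseteq A_n$. Player I wins if $\bigcup_n B_n$ is dense, and $X$ is \textit{I-favorable} if he has a winning strategy. We regard a strategy as a function $s$ from finite sequences of open sets to non-empty open sets, with $A_n=s(B_0,\ldots,B_{n-1})$. Its values at sequences which do not occur in a play are arbitrary.

Suppose that $X$ is completely regular and $s$ is a winning strategy. For every finite sequence $f_0,\ldots,f_{n-1}$ in $C$, including the empty one, use complete regularity to choose $t(f_0,\ldots,f_{n-1})\in C$ with
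$$\emptyset\neq[t(f_0,\ldots,f_{n-1})]\subseteq s([f_0],\ldots,[f_{n-1}]).$$
Let $\Gamma$ be the family of all countable subrings of $C$ which contain the rational constants and are closed under $t$. Only countably many operations are involved, each with finitely many arguments. Therefore every countable subset of $C$ lies in a member of $\Gamma$, and the union of a countable chain in $\Gamma$ belongs to $\Gamma$.

\begin{lemma}\label{game}
If $P\in\Gamma$ and $D\subseteq X_P$ is open and dense, then $q_P^{-1}(D)$ is dense in $X$.
\end{lemma}

\begin{proof}
We choose $f_0,f_1,\ldots\in P$ by induction. Given $f_i$ for $i<n$, the function $h=t(f_0,\ldots,f_{n-1})$ belongs to $P$. Thus $[h]=q_P^{-1}(H)$, where $H=\{y\in X_P:y(h)>0\}$. The set $H$ is open and non-empty, so it meets $D$. Lemma \ref{ball}, applied to $H\cap D$, gives $f_n\in P$ with
$$\emptyset\neq[f_n]\subseteq[h]\cap q_P^{-1}(D)\subseteq s([f_0],\ldots,[f_{n-1}]).$$
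The sets $[f_n]$ are legal replies to $s$, so their union is dense. It is contained in $q_P^{-1}(D)$.
\end{proof}

\section{Representation of I-favorable spaces}

\begin{theorem}\label{direct}
Let $X$ be a completely regular I-favorable space. Then $\{X_P,\pi^R_P,\Gamma\}$ is a $\sigma$-complete inverse system of compact metrizable spaces with skeletal bonding maps. The space $X$ is homeomorphic to a dense subspace of its limit, and to the whole limit if $X$ is compact.
\end{theorem}

\begin{proof}
The family $\Gamma$ is directed and has union $C$, so the limit is $X_C$ by Lemma \ref{limit}. This gives the assertions about $X$. The supremum of a countable chain in $\Gamma$ is its union, so the same lemma gives $\sigma$-completeness.

Let $P\subseteq R$ be in $\Gamma$ and let $U\subseteq X_R$ be open and non-empty. Then $q_R^{-1}(U)$ is open and non-empty, and $q_P$ maps it into $\pi^R_P[U]$. By Lemma \ref{game}, the set $\pi^R_P[U]$ meets every dense open subset of $X_P$. Hence it is not nowhere dense.
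\end{proof}

In \cite[Theorem 11]{kp} the directed set is $\sigma$-complete and $X$ maps onto each space of the system. To get this form, replace each $X_P$ by its dense subspace $q_P[X]$. The restricted bonding maps are still skeletal, and the new limit lies between $q_C[X]$ and $X_C$.

As in \cite[Theorem 13]{kp}, the converse needs neither compactness nor metrizability.

\begin{theorem}\label{converse}
Let $\{X_\sigma,\pi^\sigma_\varrho,\Sigma\}$ be a $\sigma$-complete inverse system with skeletal bonding maps and surjective projections, in which every $X_\sigma$ has a countable $\pi$-base. Then every dense subspace $X$ of its limit is I-favorable.
\end{theorem}

\begin{proof}
Let $p_\sigma:X\to X_\sigma$ be the restricted projection. Call $p_\sigma^{-1}(V)$ a \textit{cylinder over $\sigma$} if $V\subseteq X_\sigma$ is open and non-empty. Cylinders are non-empty, they form a base of $X$, and a cylinder over $\sigma$ is also a cylinder over every $\tau\geq\sigma$. Fix $\sigma_0\in\Sigma$ and, for each $\sigma$, a $\pi$-base $\{V_{\sigma,m}:m\in\omega\}$ of $X_\sigma$.

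Before inning $n$, Player I has chosen $\sigma_0\leq\ldots\leq\sigma_n$. He writes $n+1=2^k(2m+1)$, so that $k\leq n$, and plays
$$A_n=p_{\sigma_k}^{-1}(V_{\sigma_k,m}).$$
After the reply $B_n$ he chooses $\sigma_{n+1}\geq\sigma_n$ such that $B_n$ contains a cylinder over $\sigma_{n+1}$.

Put $\sigma=\sup_n\sigma_n$. It suffices to show that every cylinder $p_\tau^{-1}(U)$ over an index $\tau\geq\sigma$ meets some $B_n$. The set $F=\cl\pi^\tau_\sigma[U]$ has non-empty interior in $X_\sigma=\varprojlim X_{\sigma_k}$, so it contains $(\pi^\sigma_{\sigma_k})^{-1}(V_{\sigma_k,m})$ for some $k$ and $m$. For the corresponding inning $n$ there is a cylinder $p_\sigma^{-1}(W)$ over $\sigma$ with
$$\emptyset\neq p_\sigma^{-1}(W)\subseteq B_n\subseteq A_n\subseteq p_\sigma^{-1}(F).$$
Thus the open set $W$ meets $F$, and hence it meets $\pi^\tau_\sigma[U]$. So $U\cap(\pi^\tau_\sigma)^{-1}(W)$ is a non-empty open subset of $X_\tau$. Its preimage under $p_\tau$ is a cylinder contained in $p_\tau^{-1}(U)\cap B_n$.
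\end{proof}

A system of metrizable compacta with skeletal bonding maps has surjective projections, and its spaces have countable bases. So the two theorems combine as follows.

\begin{corollary}\label{main}
A compact space is I-favorable if and only if it is the limit of a $\sigma$-complete inverse system of compact metrizable spaces with skeletal bonding maps. A completely regular space is I-favorable if and only if it embeds densely in such a limit. \qed
\end{corollary}

\end{document}
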